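\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Arithmetic means of Lagrange interpolation]{On the divergence sets of the arithmetic means of Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1938 Erd\H os and Gr\"unwald asserted that the arithmetic means of the Lagrange interpolation polynomials of a continuous function at the Chebyshev nodes can diverge at every point. Their proof contained a gap, and in 1991 Erd\H os and Hal\'asz obtained divergence almost everywhere. We prove that the original assertion is false. For every continuous function the Ces\`aro means of all positive orders converge to the function on a set which has Hausdorff dimension one in each interval. The same holds for all Jacobi nodes. For the Chebyshev nodes we give a necessary and sufficient condition for an arbitrary set to be a set of divergence. An $F_\sigma$ set satisfies this condition if and only if it has no uniformly perfect subset.
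\end{abstract}
\maketitle

\section{Introduction}

Let $L_k(f,x)$ be the polynomial of degree less than $k$ which agrees with a real function $f$ at the Chebyshev nodes $\cos\frac{(2i-1)\pi}{2k}$, $1\le i\le k$. The classical divergence theorem for this process is due to Gr\"unwald \cite{Gru} and Marcinkiewicz \cite{Mar}.

\begin{OldTheorem}[Gr\"unwald, Marcinkiewicz, 1936--37]\label{A}
There exists $f\in C[-1,1]$ such that $L_k(f,x)$ is unbounded for every $x\in[-1,1]$.
\end{OldTheorem}

By Fej\'er's theorem, arithmetic means remove all divergence from the Fourier series of a continuous function. Erd\H os and Gr\"unwald \cite{EG} stated that interpolation behaves in the opposite way: for some continuous $f$ the means
\[
\sigma_n(f,x)=\frac1n\sum_{k=1}^nL_k(f,x)
\]
diverge at \emph{every} point. Erd\H os later found an oversight in the proof, which gives the result only with $|L_k|$ in place of $L_k$ (see \cite{EH}, \cite{Ver}). The following correction appeared in \cite{EH}.

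\begin{OldTheorem}[Erd\H os, Hal\'asz, 1991]\label{B}
For any positive sequence $\varepsilon_n\to0$ there exists $f\in C[-1,1]$ such that, for almost every $x$, the inequality $|\sigma_n(f,x)|\ge\varepsilon_n\log\log n$ holds for infinitely many $n$.
\end{OldTheorem}

The rate in Theorem \ref{B} is optimal by an estimate of Erd\H os \cite{Er2}. He also showed in \cite{Er1} that at certain points $L_k(f,x)$ can tend to infinity. Erd\H os and V\'ertesi \cite{EV} proved that the interpolation polynomials themselves can diverge almost everywhere for any system of nodes. These results leave open whether the means must have even one point of convergence. As far as we know, the assertion of \cite{EG} has been neither proved nor disproved. We disprove it, and we determine all sets on which the means can diverge.

A set is called $d$-separated if any two of its points are at distance at least $d$. We say that $E\subset\R$ is \emph{sparse} if there are positive numbers $r_0>r_1>\dots$ and sets $\Gamma_j\subset\R$, $j\ge1$, such that
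\begin{enumerate}
\item[1)] $r_j/r_{j-1}\to0$,
\item[2)] $\Gamma_j$ is $r_{j-1}$-separated,
\item[3)] each $x\in E$ satisfies $\dist(x,\Gamma_j)\le r_j$ for infinitely many $j$.
\end{enumerate}
A sparse set may have full measure, but we shall see that its complement has Hausdorff dimension one in every interval. A compact set $K$ with at least two points is \emph{uniformly perfect} if there is $c>0$ such that for all $x\in K$ and $0<r\le\diam K$ some $y\in K$ satisfies $cr\le|x-y|\le r$. Closed intervals and the ternary Cantor set are examples.

For $\alpha>0$ we consider the Ces\`aro means
\begin{equation}\label{means}
\sigma_n^\alpha(f,x)=\frac1{A_{n-1}^\alpha}\sum_{k=1}^nA_{n-k}^{\alpha-1}L_k(f,x),\qquad A_m^\beta=\binom{m+\beta}{m},
\end{equation}
so that $\sigma_n^1=\sigma_n$. Recall that $A_m^\beta\asymp(m+1)^\beta$ for $\beta>-1$, and that means of a higher order are regular averages, with positive weights, of means of a lower order \cite[Ch.~III]{Zyg}.

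We shall prove that, for any $\alpha>0$, a continuous function whose means \eqref{means} diverge at all points of a given set $E\subset[-1,1]$ exists if and only if $E$ is sparse. The necessity is proved in Section 2, for a class of nodes that includes all Jacobi nodes. The sufficiency is proved in Section 3, where we also show that an $F_\sigma$ set is sparse exactly when it has no uniformly perfect subset. The last section shows that the statement on dimension is sharp.

\section{Sets of divergence: the necessary condition}

Let $w$ be an integrable weight on $(-1,1)$ with orthonormal polynomials $p_k$. We call $w$ \emph{regular} if on each compact subinterval of $(-1,1)$ the functions $w$, $1/w$ and $\sup_k|p_k|$ are bounded. All Jacobi weights $(1-x)^a(1+x)^b$, $a,b>-1$, are regular \cite[Theorem 8.21.8]{Sze}. In this section $L_k$ denotes interpolation at the zeros of $p_k$. The Chebyshev nodes correspond to $a=b=-1/2$.

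\begin{theorem}\label{T1}
Let $w$ be regular and $f\in C[-1,1]$. Then there is a sparse set $E$ such that
\begin{equation}\label{conv}
\lim_{n\to\infty}\sigma_n^\alpha(f,x)=f(x)\quad\text{for all }\alpha>0
\end{equation}
at every $x\in[-1,1]\setminus E$.
\end{theorem}

The next theorem contradicts the assertion of Erd\H os and Gr\"unwald.

\begin{theorem}\label{T2}
Let $w$ be regular and $f\in C[-1,1]$. The set of points satisfying \eqref{conv} has Hausdorff dimension one in every subinterval of $[-1,1]$, and it meets every uniformly perfect subset of $[-1,1]$.
\end{theorem}

A dyadic interval of rank $s$ is an interval $[m2^{-s},(m+1)2^{-s})$ with $m\in\Z$. We begin with a test for sparseness. Its proof adapts the weight method of Erd\H os and Selfridge \cite{ES}, in the form used in \cite{FSU} and \cite{BHNS} to compare potential games with McMullen's absolute game \cite{McM}.

\begin{lemma}\label{L1}
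For integers $1\le i\le s$ let $\cR(s,i)$ be a family of dyadic intervals of rank $s$. Suppose that
\begin{enumerate}
\item[(a)] each dyadic interval of rank $s-i$ contains at most $Bi^B$ members of $\cR(s,i)$, where $B$ is a constant,
\item[(b)] for each fixed $i$ the family $\cR(s,i)$ is empty for all large $s$.
\end{enumerate}
Then the points covered by $\cR(s,i)$ for infinitely many pairs $(s,i)$ form a sparse set.
\end{lemma}

\begin{proof}
We consider only pairs with $\cR(s,i)\ne\varnothing$. By (b), after removing finitely many pairs we may assume that always $i\ge i_0$, where $i_0\ge9$ satisfies
\begin{equation}\label{i0}
\sum_{i\ge i_0}Bi^{B+1/2}(2/3)^{\sqrt i-2}\le\frac18.
\end{equation}
Again by (b), there is a nondecreasing function $\kappa(s)\ge1$, tending to infinity, such that $i\ge\kappa(s)$ for all our pairs. Put
\[
t_0=0,\qquad t_{\nu+1}=t_\nu+\big\lfloor\sqrt{\kappa(t_\nu)}\big\rfloor .
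\]
For a pair $(s,i)$ let $a=a(s,i)$ be the least index with $t_a\ge s-i$, and let $b=b(s,i)$ be the greatest index with $t_b\le s$. For $\nu\le b$ we have $t_{\nu+1}-t_\nu\le\sqrt i$. It follows that $b-a\ge\sqrt i-2$, and that at most $\sqrt i$ values of $s$ correspond to given $i$ and $a$.

For a dyadic interval $P$ of rank $t_\nu$ define
\[
\Phi(P)=\sum_{(s,i):\ a\le\nu\le b}(2/3)^{b-\nu}\,\#\{R\in\cR(s,i):R\subset P\},
\]
and let $\Phi_0(P)$ be the part of this sum with $a<\nu$. If $a=\nu$, then $P$ lies in one dyadic interval of rank $s-i$. So (a) and \eqref{i0} give
\[
\Phi(P)\le\Phi_0(P)+\frac18.
\]
Call the dyadic intervals $P'\subset P$ of rank $t_{\nu+1}$ the children of $P$. Then
\[
\sum_{P'}\Phi_0(P')\le\frac32\Phi(P).
\]
Since $\Phi_0=0$ in rank $t_0$, all these quantities are finite. For each $P$ mark one child on which $\Phi_0$ is largest. Every unmarked child satisfies
\[
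\Phi(P')\le\frac34\Phi(P)+\frac18.
\]

Let $P_\nu(x)$ be the dyadic interval of rank $t_\nu$ containing $x$. If $x$ lies in only finitely many marked intervals, then $\limsup_\nu\Phi(P_\nu(x))\le1/2$. On the other hand, $x\in R\in\cR(s,i)$ implies $\Phi(P_{b(s,i)}(x))\ge1$. Hence a point covered for infinitely many pairs lies in infinitely many marked intervals.

Finally, put $r_{2\nu}=2^{-t_\nu}$ and $r_{2\nu+1}=(r_{2\nu}r_{2\nu+2})^{1/2}$. Number the dyadic intervals of rank $t_\nu$ consecutively. Let $\Gamma_{2\nu+1}$ consist of the centers of the marked children of the even intervals, and define $\Gamma_{2\nu+2}$ in the same way with the odd ones. Since $t_{\nu+1}-t_\nu\to\infty$, conditions 1)--3) hold.
\end{proof}

\begin{lemma}\label{L2}
If the sets $E_m$ are sparse and the maps $\varphi_m:\R\to\R$ are bi-Lipschitz, $m=1,2,\dots$, then $\bigcup_m\varphi_m(E_m)$ is sparse. In particular, a countable union of sparse sets is sparse.
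\end{lemma}

\begin{proof}
Fix $m$. Let $r_j,\Gamma_j$ correspond to $E_m$, and let $M$ be a bi-Lipschitz constant of $\varphi_m$. Define $s=s(j)$ by $2^{-s-1}<Mr_j\le2^{-s}$, and let $i=i(j)$ be the greatest integer with $2^{i+2-s}\le r_{j-1}/M$. By 1) we have $i(j)\to\infty$. Omitting finitely many $j$, we may assume that $s(j)$ increases strictly and $m\le i(j)\le s(j)$.

Put into $\cR(s,i)$ the dyadic intervals of rank $s$ meeting the closed $2^{-s}$-neighborhood of $\varphi_m(\Gamma_j)$. This set is $2^{i+2-s}$-separated, so at most three of these intervals lie in one dyadic interval of rank $s-i$. Do this for all $m$ and $j$. A given $i$ arises only from $m\le i$, and from finitely many $j$ for each such $m$. Thus (b) holds, and (a) holds with the bound $3i$. By 3), each point of $\varphi_m(E_m)$ is covered for infinitely many pairs. It remains to apply Lemma \ref{L1}.
\end{proof}

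We now turn to interpolation. Assume $\|f\|_\infty\le1$ and let $\omega$ be the modulus of continuity of $f$. Fix compact intervals $J\subset J'\subset(-1,1)$, with $J$ in the interior of $J'$. Until the end of the proof of Theorem \ref{T1}, the constants depend only on $w$, $J$, $J'$ and $\alpha$.

For a zero $y$ of $p_k$ let $\lambda_{k,y}$ be the Christoffel number and $l_{k,y}$ the fundamental polynomial of interpolation. We need the following standard facts \cite[Ch.~III]{Sze}. By the Christoffel--Darboux formula,
\begin{equation}\label{CD}
l_{k,y}(x)=\lambda_{k,y}\sum_{m<k}p_m(x)p_m(y)=a_k\lambda_{k,y}\frac{p_{k-1}(y)\,p_k(x)}{x-y},\qquad0<a_k\le1.
\end{equation}
Gauss quadrature gives $\sum_y\lambda_{k,y}=\int w$ and $\sum_y\lambda_{k,y}p_{k-1}^2(y)=1$. The number $\lambda_{k,y}$ is the minimum of $\int P^2w$ over polynomials with $\deg P<k$ and $P(y)=1$. Lastly, by the Markov--Stieltjes inequalities, the sum of $\lambda_{k,y}$ over the zeros in an interval $I$, with the first and the last zero omitted, is at most $\int_Iw$.

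Let $m\in\{k-1,k\}$ be odd and let $T_m$ be the Chebyshev polynomial. With the proper sign, $P(t)=\pm2T_m((t-y)/2)/(m(t-y))$ satisfies $P(y)=1$ and $|P(t)|\le\min\{1,2/(m|t-y|)\}$ on $[-1,1]$. Hence $\lambda_{k,y}\le C/k$ for $y\in J'$, and so
\begin{equation}\label{MS}
\sum_{y\in I}\lambda_{k,y}\le C|I|\qquad\text{if }I\subset J',\ |I|\ge1/k.
\end{equation}
Consequently,
\begin{equation}\label{MS2}
\sum_{y\in I}\lambda_{k,y}|p_{k-1}(y)|\le C|I|\qquad\text{if }I\cap J\ne\varnothing,\ |I|\ge1/k.
\end{equation}
Indeed, for $I\subset J'$ this follows from \eqref{MS}. Otherwise $|I|$ is bounded below, and we use the Cauchy--Schwarz inequality and Gauss quadrature.

Let $N=2^s$ with $s\ge s_0$, where $s_0$ is so large that the closed $2^{2-s_0}$-neighborhood of $J$ lies in the interior of $J'$. For $x\in J$ and $1\le i\le s$ let $Q_i$ be the dyadic interval of rank $s-i$ containing $x$, and let $3Q_i$ be its concentric triple. Put
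\[
Z_0=3Q_1,\qquad Z_i=3Q_{i+1}\setminus3Q_i\quad(1\le i<s),\qquad Z_s=[-1,1]\setminus3Q_s.
\]
For $N<k\le2N$ we have $L_k(f,x)-f(x)=\sum_{i=0}^sU_{k,i}(x)$, where
\[
U_{k,i}(x)=\sum_{y\in Z_i}(f(y)-f(x))\,l_{k,y}(x).
\]
Each $y\in Z_i$ satisfies $|x-y|\le2^{i+2-s}$, and also $|x-y|\ge2^{i-s}$ if $i\ge1$. For $i=0$ use the first formula in \eqref{CD} and \eqref{MS}. For $i\ge1$ use the second formula and \eqref{MS2}. In both cases we obtain
\begin{equation}\label{U}
|U_{k,i}(x)|\le C\omega(2^{i+2-s})\le C_0.
\end{equation}
Denote
\[
F_{s,i}(x)=\max_{N<n\le2N}\frac1N\bigg|\sum_{k=N+1}^nU_{k,i}(x)\bigg|.
\]
A dyadic interval of rank $s-i$ has $2^i$ subintervals of rank $s$. The main estimate says that $F_{s,i}$ exceeds a given level on a bounded number of them, however large $i$ is.

\begin{lemma}\label{L3}
Let $s\ge s_0$, $1\le i\le s$, $0<\delta\le1$, and let $Q$ be a dyadic interval of rank $s-i$. Then the set $\{x\in Q\cap J:F_{s,i}(x)>\delta\}$ meets at most $C\delta^{-3}$ dyadic intervals of rank $s$.
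\end{lemma}

\begin{proof}
Below, $R$ runs over the dyadic intervals of rank $s$ which meet $Q\cap J$. First let
\begin{equation}\label{P}
P=\sum_{k=N+1}^{2N}c_kp_k,\qquad|c_k|\le C.
\end{equation}
For each $R$ we have $\sup_RP^2\le2N\int_RP^2+\frac2N\int_R(P')^2$. Expansion in Legendre polynomials gives $\int_{-1}^1(1-t^2)(V')^2\le d(d+1)\int_{-1}^1V^2$ for any polynomial $V$ of degree $d$. Transferring this inequality to $J'$ and using orthogonality, we get
\begin{equation}\label{sample}
\sum_R\sup_RP^2\le CN\int_{J'}P^2\le CN\int_{-1}^1P^2w\le CN^2.
\end{equation}

The set $Z_i$ is the same for all $x\in Q\cap J$. Let $x_Q$ be the center of $Q$ and $u=(x-x_Q)/|Q|$. Then $|u|\le1/2$, and for $y\in Z_i$ we have $|y-x_Q|\ge|Q|$ and
\[
\frac1{x-y}=-\sum_{m=0}^\infty u^m\frac{|Q|^m}{(y-x_Q)^{m+1}}.
\]
Fix $n\in(N,2N]$ and put $S_n=\sum_{k=N+1}^nU_{k,i}$. Substituting this expansion in \eqref{CD}, we obtain
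\[
S_n(x)=\sum_{m=0}^\infty u^m\big(P_m(x)-f(x)\widetilde P_m(x)\big),\qquad x\in Q\cap J,
\]
where
\[
P_m=-\sum_{k=N+1}^n\bigg(a_k\sum_{y\in Z_i}\frac{\lambda_{k,y}p_{k-1}(y)f(y)|Q|^m}{(y-x_Q)^{m+1}}\bigg)p_k
\]
and $\widetilde P_m$ is the same polynomial with $1$ in place of $f(y)$. By \eqref{MS2}, all these polynomials have the form \eqref{P}. Since $S_n^2\le4\sum_m2^{-m}(P_m^2+\widetilde P_m^2)$, inequality \eqref{sample} gives
\[
\sum_R\sup_{R\cap J}S_n^2\le CN^2.
\]
So $|S_n|$ exceeds $\delta N/2$ somewhere in $R\cap J$ for at most $C\delta^{-2}$ intervals $R$.

Let $h=\lceil\delta N/(2C_0)\rceil$. If $F_{s,i}(x)>\delta$, then by \eqref{U} we have $|S_n(x)|>\delta N/2$ for one of the numbers $n=N+h,N+2h,\dots$ not exceeding $2N$. There are at most $2C_0/\delta$ such numbers, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $J$ and $0<\alpha\le1$. For $s\ge s_0$ and $1\le i\le s$ let $\cR(s,i)$ consist of the dyadic intervals of rank $s$ containing a point $x\in J$ with $F_{s,i}(x)>i^{-2/\alpha}$. For $s<s_0$ let it be empty. Condition (a) of Lemma \ref{L1} follows from Lemma \ref{L3}, and (b) follows from \eqref{U}. Thus for each $x\in J$ outside a sparse set, and for all large $s$, we have $F_{s,i}(x)^\alpha\le i^{-2}$, $1\le i\le s$. By \eqref{U}, $F_{s,i}(x)\to0$ for each fixed $i\ge0$. Dominated convergence gives
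\begin{equation}\label{G}
G_s(x):=\sum_{i=0}^sF_{s,i}(x)^\alpha\to0\qquad\text{as }s\to\infty.
\end{equation}

We claim that for $n>N=2^s$
\begin{equation}\label{Abel}
\bigg|\sum_{k=N+1}^{\min\{n,2N\}}A_{n-k}^{\alpha-1}U_{k,i}(x)\bigg|\le CH^\alpha,\qquad\text{where }H=NF_{s,i}(x).
\end{equation}
We may assume $H>0$. By \eqref{U}, the terms with $n-k+1\le H$ contribute at most $C\sum_{1\le m\le H}m^{\alpha-1}\le CH^\alpha$. The other terms form an initial part of the sum, on which the weights are nondecreasing in $k$ and at most $CH^{\alpha-1}$. The partial sums of $U_{k,i}(x)$ are bounded by $H$, so summation by parts proves \eqref{Abel}.

From \eqref{Abel} and \eqref{G} we conclude that
\[
|\sigma_n^\alpha(f,x)-f(x)|\le o(1)+\frac C{n^\alpha}\sum_{s\ge s_0,\ 2^s<n}2^{s\alpha}G_s(x)\to0.
\]
Apply this with $\alpha=1/m$ and $J=[-1+1/m,1-1/m]$, $m\ge2$. Let $E$ be the union of the exceptional sets and the points $\pm1$. It is sparse by Lemma \ref{L2}. Since summability of order $1/m$ implies summability of all higher orders, \eqref{conv} holds outside $E$.
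\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It is enough to prove both properties for the complement of a sparse set $E$. Let $r_j,\Gamma_j$ correspond to $E$.

In a given interval choose a closed interval of length $r_{j_0}$, where $r_{j-1}/r_j\ge18$ for $j>j_0$. Suppose an interval $P$ of length $r_{j-1}$ has been chosen. It contains $\lfloor r_{j-1}/r_j\rfloor$ nonoverlapping closed intervals of length $r_j$. At most two points of $\Gamma_j$ are within distance $r_j$ of $P$, so at most eight of these intervals are within distance $r_j$ of $\Gamma_j$. We choose all the others. Their number is at least $r_{j-1}/(2r_j)$.

In the limit we get a compact set disjoint from $E$. Dividing mass equally at each step gives a probability measure $\mu$ on it, for which each chosen interval of length $r_j$ has mass at most $C2^jr_j$. If $I$ is an interval with $r_j\le|I|<r_{j-1}$, then by 1), for any $\varepsilon>0$,
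\[
\mu(I)\le C2^j|I|\le C_\varepsilon r_{j-1}^{-\varepsilon}|I|\le C_\varepsilon|I|^{1-\varepsilon}.
\]
By the mass distribution principle, this compact set has dimension one.

Now let $K$ be uniformly perfect with a constant $c\le1$. Take $j_0$ such that $r_{j-1}\le\diam K$ and $r_j<cr_{j-1}/16$ for $j>j_0$, and take any $x_{j_0}\in K$. Given $x_{j-1}\in K$, find $y\in K$ with
\[
4r_j<cr_{j-1}/4\le|y-x_{j-1}|\le r_{j-1}/4.
\]
The points $y$ and $x_{j-1}$ cannot both lie within $2r_j$ of the same point of $\Gamma_j$. By 2), they cannot lie within $2r_j$ of two different points either. Let $x_j$ be one of them with $\dist(x_j,\Gamma_j)>2r_j$. The points $x_j$ converge to some $x\in K$ with $|x-x_j|\le r_j/2$. Then $\dist(x,\Gamma_j)>r_j$ for all $j>j_0$, so $x\notin E$.
\end{proof}

\section{Sets of divergence: the sufficient condition}

From now on the nodes are the Chebyshev nodes. For them Theorem \ref{T1} has an exact converse.

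\begin{theorem}\label{T3}
For any sparse set $E\subset[-1,1]$ there exists $f\in C[-1,1]$ such that
\begin{equation}\label{div}
\limsup_{n\to\infty}\sigma_n^\alpha(f,x)=+\infty\qquad\text{for all }x\in E,\ \alpha>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Let $E\subset[-1,1]$ be an $F_\sigma$ set. A continuous function satisfying \eqref{div} exists if and only if $E$ has no uniformly perfect subset.
\end{theorem}

A related connection between absolute winning sets and uniformly perfect sets is found in \cite{BHNS}. In the proof of Theorem \ref{T3} we first prescribe values at the nodes and then surround them by narrow peaks, as in the classical constructions \cite{Gru}, \cite{Mar}, \cite{EG}. To reach every point of $E$, we choose the values so that the contributions of distant nodes cancel. Below, $c$ and $C$ are positive constants depending at most on $\alpha$.

We use the variable $\theta=\arccos x$, and keep the notation $L_k$ and $\sigma_n^\alpha$ for arbitrary functions on $[0,\pi]$. Let $X_k$ be the set of zeros of $\cos k\theta$ in $(0,\pi)$. Then $L_k(g,\theta)=\sum_{\tau\in X_k}g(\tau)\ell_{k,\tau}(\theta)$, where, for $\theta\ne\tau$,
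\begin{gather}
\ell_{k,\tau}(\theta)=\frac{\sin k\tau\,\cos k\theta}k\,\Psi(\tau,\theta),\label{ell}\\
\Psi(\tau,\theta)=\frac{\sin\tau}{\cos\theta-\cos\tau}=\frac12\Big(\cot\frac{\tau-\theta}2+\cot\frac{\tau+\theta}2\Big).\label{Psi}
\end{gather}
For $\tau,\theta\in[0,\pi]$ we have $\sin\frac{\tau+\theta}2\ge|\sin\frac{\tau-\theta}2|\ge|\tau-\theta|/\pi$. Hence
\begin{equation}\label{Psib}
|\Psi(\tau,\theta)|\le\frac\pi{|\tau-\theta|},\qquad|\partial_\tau\Psi(\tau,\theta)|\le\frac C{|\tau-\theta|^2}.
\end{equation}
Since $|\cos k\theta|\le k|\tau-\theta|$ for $\tau\in X_k$, we also get
\begin{equation}\label{ellb}
|\ell_{k,\tau}(\theta)|\le\pi\min\Big\{1,\frac1{k|\tau-\theta|}\Big\}.
\end{equation}

Each node has a unique representation $\tau=\pi a/(2q)$ with $a$ odd and $\gcd(a,q)=1$. We call $q$ its \emph{order}. This node belongs to $X_k$ exactly when $k=mq$ with $m$ odd, and then
\begin{equation}\label{chi}
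\sin k\tau=\sin(m\pi/2)\sin q\tau.
\end{equation}
The nodes of order $q$ are $\pi/q$-separated. The nodes of all orders up to $q$ are $\pi/(2q^2)$-separated.

\begin{lemma}\label{L4}
Let $v:[0,\pi]\to[-1,1]$ vanish outside the nodes, and let $\{|v|>\varepsilon\}$ be finite for each $\varepsilon>0$. Then there is $g\in C[0,\pi]$ such that $|L_k(g-v,\theta)|\le C$ for all $k$ and $\theta$.
\end{lemma}

\begin{proof}
By \eqref{ell} and \eqref{Psi}, if $\theta\notin X_k$, then on each side of $\theta$ the numbers $\ell_{k,\tau}(\theta)$ alternate in sign and decrease in modulus as $\tau$ moves away from $\theta$. So their sum over the nodes in an interval is at most twice the largest term in modulus. For $\theta\in X_k$ this is obvious. A tent function $b$ of height one is an average of indicators of intervals. Therefore \eqref{ellb} gives
\begin{equation}\label{tent}
|L_k(b,\theta)|\le2\pi\min\Big\{1,\frac1{k\dist(\theta,\operatorname{supp}b)}\Big\}.
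\end{equation}

Let $\tau_1,\tau_2,\dots$ be the points where $v\ne0$. Split them into the finite groups $\{2^{-l-1}<|v|\le2^{-l}\}$, $l\ge0$. Choose intervals $I_i=(\tau_i-\rho_i,\tau_i+\rho_i)\subset(0,\pi)$ which are pairwise disjoint within each group. Let $b_i$ be a tent function with peak $b_i(\tau_i)=1$, supported in the middle half of $I_i$, and so narrow that it vanishes at all other nodes of order at most $2^i/\rho_i$. The sum of $v(\tau_i)b_i$ over the $l$-th group has norm at most $2^{-l}$, so $g=\sum_iv(\tau_i)b_i$ is continuous.

For $k\le2^i/\rho_i$ we have $L_k(b_i-\mathbf 1_{\{\tau_i\}})=0$. Using \eqref{ellb} and \eqref{tent} for larger $k$, we get for all $k$
\[
|L_k(b_i-\mathbf 1_{\{\tau_i\}},\theta)|\le C\big(\mathbf 1_{I_i}(\theta)+2^{-i}\big).
\]
Multiply by $|v(\tau_i)|$ and sum over $i$. Since $\sum_i|v(\tau_i)|\mathbf 1_{I_i}\le2$, the lemma follows.
\end{proof}

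Put $\eta=1/100$. We say that an integer $q$ is \emph{good} for a point $z\in[0,\pi]$ if $\dist(qz,\pi/2+\pi\Z)\ge\eta$, and \emph{bad} otherwise.

\begin{lemma}\label{L5}
Let $z\in[0,\pi]$, let $N$ be a positive integer and let $I\subset(0,\pi)$ be an interval. Then $I$ contains at least $c|I|N^2-CN$ nodes whose orders lie in $(N,2N]$ and are good for $z$.
\end{lemma}

\begin{proof}
We first show that at least $0.48N-1$ integers in $(N,2N]$ are good. The points $z$ and $\pi-z$ have the same good integers, so for this we may assume $z\le\pi/2$. If some $q\in(N,2N]$ is bad, then $z>1/(2N)$. The integer $m=\lceil2\eta/z\rceil$ then satisfies $m\le4\eta N+1$ and $2\eta\le mz\le\pi/2$. So two bad integers cannot differ by $m$. Counting in each residue class modulo $m$, we find at most $(N+m)/2\le0.52N+1$ bad integers in $(N,2N]$.

Put $h=2|I|/\pi\le2$. For each $q$ there are $qh/2+O(1)$ odd numbers $a$ with $\pi a/(2q)\in I$. Thus the number of such pairs $(a,q)$ with good $q\in(N,2N]$ is at least $0.24hN^2-CN$.

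We remove the pairs with $d=\gcd(a,q)>1$. Here $d$ is odd and $d\le2N$. For each $d<100$, the same count applied to $(a/d,q/d)$ gives at most $3hN^2/(4d^2)+CN$ pairs. For each $d>100$, the fractions $a/q$ are distinct and have reduced denominators at most $2N/d$, so there are at most $1+4hN^2/d^2$ of them. In total we remove at most
\[
\Big(\frac34\Big(\frac{\pi^2}8-1\Big)+\frac4{200}\Big)hN^2+CN\le0.2hN^2+CN
\]
pairs. The remaining pairs give distinct nodes of the required kind.
\end{proof}

\begin{lemma}\label{L6}
Let $N$ be an integer, $3\le K\le N/8$, and let $\Gamma\subset[0,\pi]$ be $4K/N$-separated. There is a function $v$ with values in $\{-1,0,1\}$, supported on the nodes of orders in $(N,2N]$, with the following properties. For every $\alpha\ge1$ and $\theta\in[0,\pi]$,
\begin{align}
&\sigma_{3N}^\alpha(v,\theta)\ge c\log K-C&&\text{if }\dist(\theta,\Gamma)\le\frac\eta{4N},\label{low}\\
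&|\sigma_n^\alpha(v,\theta)|\le C\Big(\frac1N+\sqrt{\frac Nn}\,\log K\Big)&&\text{if }n\ge N.\label{up}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\Gamma\ne\varnothing$. For $z\in\Gamma$ put $\varepsilon_z=1$ if $z\le\pi/2$ and $\varepsilon_z=-1$ otherwise. The intervals
\[
W_z=\{\tau:\ 1/N<\varepsilon_z(\tau-z)\le K/N\}\subset(0,\pi)
\]
are pairwise disjoint. Let $q\in(N,2N]$ be good for $z$. List the nodes of order $q$ in $W_z$ as $\tau_1,\dots,\tau_p$, by increasing distance from $z$. Note that $p\le2K$. Put $e_i=1$ for the first $\lfloor p/2\rfloor$ indices and $e_i=-1$ for the last $\lfloor p/2\rfloor$. If $p$ is odd, put $e_i=0$ for the middle index. Define
\[
v(\tau_i)=\varepsilon_z\sgn(\cos qz)\sin(q\tau_i)\,e_i,\qquad D_{q,z}(\theta)=\varepsilon_z\sum_{i=1}^pe_i\Psi(\tau_i,\theta).
\]
Do this for all such $q$ and $z$. Set $v=0$ elsewhere, and $D_{q,z}=0$ if $q$ is bad for $z$.

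By continuity, it is enough to prove \eqref{low} and \eqref{up} when $\theta$ is not a node. Let $v^{(q)}$ be the part of $v$ carried by the nodes of order $q$. Then $L_k(v^{(q)})=0$ unless $k=mq$ with $m$ odd. In that case \eqref{ell} and \eqref{chi} give
\begin{equation}\label{rep}
L_{mq}(v^{(q)},\theta)=\sin\frac{m\pi}2\cdot\frac{\cos mq\theta}{mq}\sum_{z\in\Gamma}\sgn(\cos qz)D_{q,z}(\theta).
\end{equation}

Let $z_0$ be a point of $\Gamma$ nearest to $\theta$. For $z\ne z_0$ we have $|z-\theta|\ge2K/N$, so all points within $K/N$ of $z$ are at distance at least $|z-\theta|/2$ from $\theta$. Since $\sum e_i=0$, we may subtract $\Psi(z,\theta)$ from each $\Psi(\tau_i,\theta)$ in $D_{q,z}$. Then \eqref{Psib} and the separation of $\Gamma$ give
\begin{equation}\label{far}
\sum_{z\ne z_0}|D_{q,z}(\theta)|\le\frac{CK^2}N\sum_{z\ne z_0}\frac1{|z-\theta|^2}\le CN.
\end{equation}
We also note that, for $\alpha\ge1$, the weight of $L_k$ in \eqref{means} is at most $C/n$, and it is at least $c/n$ if $k\le2n/3$.

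To prove \eqref{low}, suppose $|\theta-z_0|\le\eta/(4N)$. If $0\le\theta<\tau\le3\pi/4$, then $\cos\theta-\cos\tau\le\sqrt2(\tau-\theta)\sin\tau$. Together with $\Psi(\pi-\tau,\pi-\theta)=-\Psi(\tau,\theta)$, this shows that
\[
\varepsilon_{z_0}\Psi(\tau,\theta)\ge\frac c{|\tau-z_0|},\qquad\tau\in W_{z_0}.
\]
Let $q\in(N,2N]$ be good for $z_0$, and let $\tau_1,\dots,\tau_p$ be the corresponding nodes. We have $|\tau_i-\theta|\ge i/(2N)$, and hence $\sum_{i>p/2}|\Psi(\tau_i,\theta)|\le CN$. Therefore
\[
D_{q,z_0}(\theta)\ge c\sum_{i=1}^p\frac1{|\tau_i-z_0|}-CN.
\]
Moreover $|q\theta-qz_0|\le\eta/2$, so $\sgn(\cos qz_0)\cos q\theta\ge\sin(\eta/2)$. From \eqref{rep} and \eqref{far} we obtain
\[
L_q(v,\theta)=L_q(v^{(q)},\theta)\ge\frac cN\sum_{i=1}^p\frac1{|\tau_i-z_0|}-C.
\]
For bad $q\in(N,2N]$ the same formulas give $L_q(v,\theta)\ge-C$. For all other $k\le3N$ we have $L_k(v)=0$. Thus
\[
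\sigma_{3N}^\alpha(v,\theta)\ge\frac c{N^2}\sum_\tau\frac1{|\tau-z_0|}-C,
\]
where $\tau$ runs over the nodes in $W_{z_0}$ whose orders lie in $(N,2N]$ and are good for $z_0$. By Lemma \ref{L5}, for each integer $0\le l\le\log_2K-1$ at least $c2^lN-CN$ of them satisfy $2^l/N<|\tau-z_0|\le2^{l+1}/N$. These nodes contribute at least $cN^2-C2^{-l}N^2$ to the sum. Summation over $l$ proves \eqref{low}.

To prove \eqref{up}, let $\theta$ be arbitrary. Fix an odd $m$ and consider
\[
\Sigma_m=\sum_{N<q\le2N}|L_{mq}(v^{(q)},\theta)|.
\]
We divide the nodes into three classes. By \eqref{rep} and \eqref{far}, the nodes outside $W_{z_0}$ contribute at most $CN/m$. Next consider the nodes of $W_{z_0}$ with $|\tau-\theta|\ge1/N$. For each $q$ they are $1/N$-separated and their number is at most $2K$. By \eqref{ellb}, their total contribution is at most $CN(\log K)/m$. The remaining nodes, of all orders together, are $\pi/(8N^2)$-separated and lie within $1/N$ of $\theta$. There are at most $CN$ of them, and for $i\ge2$ the $i$-th nearest is at distance at least $ci/N^2$ from $\theta$. By \eqref{ellb} and the inequality $\min\{1,u\}\le\sqrt u$, they contribute at most
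\[
C+C\sum_{1\le i\le CN}\sqrt{\frac N{mi}}\le C+\frac{CN}{\sqrt m}.
\]
So $\Sigma_m\le C+CNm^{-1/2}\log K$. Since $|\sigma_n^\alpha(v,\theta)|$ is at most $C/n$ times the sum of $\Sigma_m$ over odd $m\le n/N$, we get \eqref{up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
On each compact subinterval of $(-1,1)$ the function $\arccos$ agrees with a bi-Lipschitz map of $\R$. Single points are sparse, so by Lemma \ref{L2} the set $E^*=\arccos E$ is sparse. Let $r_j,\Gamma_j$ correspond to $E^*$. Delete the points of $\Gamma_j$ at distance more than $r_j$ from $[0,\pi]$, and move the others to the nearest points of $[0,\pi]$. Condition 3) is preserved, and for large $j$ the new set $\Gamma_j$ is $r_{j-1}/2$-separated. Put
\[
N_j=\Big\lfloor\frac\eta{4r_j}\Big\rfloor,\qquad K_j=\frac18\inf_{t\ge j}N_tr_{t-1}.
\]
By 1), $N_j/N_{j-1}\to\infty$ and $K_j\nearrow\infty$. Omitting finitely many indices, we may assume that the above separation holds for all $j$, and that $r_{j-1}\le1$, $K_j\ge3$ and $N_{j+1}\ge4N_j$.

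Lemma \ref{L6} then applies to $N_j,K_j,\Gamma_j$ and gives functions $v_j$ with pairwise disjoint finite supports. Define
\[
v=\sum_j\frac{v_j}{M_j},\qquad M_j=\sqrt{\log K_j}\ge1.
\]
Let $\alpha\ge1$ and $\dist(\theta,\Gamma_j)\le r_j$. For $t>j$ the function $v_t$ vanishes on every $X_k$ with $k\le3N_j$. Applying \eqref{low} to $v_j$ and \eqref{up} to $v_t$ for $t<j$, we get
\[
\sigma_{3N_j}^\alpha(v,\theta)\ge cM_j-C-C\sum_{t<j}\bigg(\frac1{N_t}+M_j\sqrt{\frac{N_t}{N_j}}\bigg)\ge(c-o(1))M_j-C.
\]
Each $\theta\in E^*$ satisfies this for infinitely many $j$.

Let $g$ be the continuous function which Lemma \ref{L4} associates with $v$, and put $f(x)=g(\arccos x)$. The means of $g-v$ are uniformly bounded, so \eqref{div} holds for all $\alpha\ge1$. If the means of some order $\alpha<1$ were bounded above at a point of $E$, so would be the means of order one. Hence \eqref{div} holds for all $\alpha>0$.
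\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The necessity is contained in Theorem \ref{T2}. By Theorem \ref{T3} and Lemma \ref{L2}, it remains to show that a nonempty compact set $E$ with no uniformly perfect subset is sparse.

Fix $i\ge2$. Consider the dyadic intervals of ranks $0,i,2i,\dots$ which meet $E$. Ordered by inclusion, they form finitely many trees. Let $h(P)\ge0$ be the supremum of the heights of complete ternary subtrees with root $P$.

Suppose $h(P)=\infty$. Since $P$ has finitely many children, $h$ is infinite on three of them. Keep the leftmost and the rightmost of these three, and continue in the same way inside each. The closures of the kept intervals define a compact set $K\subset E$. Two kept children of an interval $Q$ are at distance at least $2^{-i}|Q|$. Therefore $K$ is uniformly perfect with the constant $4^{-i}$, a contradiction.

So $h$ is finite everywhere, and each $P$ has at most two children $P'$ with $h(P')\ge h(P)$. Let $H$ be the maximum of $h$ in rank zero. For $1\le m\le H+1$ let $\cR(im,i)$ consist of all such children of rank $im$. Each $x\in E$ is covered by one of these families, since otherwise $h$ would decrease $H+1$ times along the intervals containing $x$. Do this for each $i\ge2$, and let all other families $\cR(s,i)$ be empty. Lemma \ref{L1} shows that $E$ is sparse.
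\end{proof}

\section{Final remarks}

Sparseness does not involve $\alpha$. Thus, by Theorems \ref{T1} and \ref{T3}, the Ces\`aro means of all positive orders have the same sets of divergence, and divergence on such a set can always be made unbounded. For $\alpha=0$ every set is a set of divergence, by Theorem \ref{A}. The proof of Theorem \ref{T3} uses the arithmetic of the Chebyshev nodes, and we do not claim it for the other nodes of Section 2.

We close with two consequences. The first follows from Theorem \ref{T1}, Lemma \ref{L2} and the proof of Theorem \ref{T2}.

\begin{corollary}
For any countable family of continuous functions, the points at which \eqref{conv} holds for all of them form a set of Hausdorff dimension one in each subinterval of $[-1,1]$. This set meets every uniformly perfect subset of $[-1,1]$, for example the ternary Cantor set.
\end{corollary}

The second shows that the statement on dimension in Theorem \ref{T2} cannot be improved in the scale of Hausdorff measures. For $h(r)=r$ it gives the almost everywhere divergence in Theorem \ref{B}, without the rate.

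\begin{corollary}
Let $h$ be a gauge function with $h(r)=O(r^{1-\varepsilon})$ as $r\to0$ for every $\varepsilon>0$. Then there is $f\in C[-1,1]$ such that $\limsup_n\sigma_n^\alpha(f,x)=+\infty$ for all $\alpha>0$ and all $x$ outside a set of Hausdorff $h$-measure zero.
\end{corollary}

\begin{proof}
Put $r_0=1$, $r_j=r_{j-1}/k_j$ and $\Gamma_j=r_{j-1}\Z$, where $k_j$ takes the values $2,3,4,\dots$ on consecutive blocks of indices. While $k_j=k$ stays fixed, the product $\Pi_j=\prod_{t\le j}(1-1/k_t)$ decreases like a positive power of $r_j$. So we can make the block long enough to have $h(r_j)\Pi_j/r_j<1/k$ at its end.

For each $j_0$ and $j\ge j_0$, the points $x\in[-1,1]$ with $\dist(x,\Gamma_t)>r_t$ for all $t\ge j_0$ are covered by at most $C(j_0)\Pi_j/r_j$ intervals of length $r_j$. Hence they form a set of $h$-measure zero. The complement in $[-1,1]$ of the union of these sets is sparse, and Theorem \ref{T3} applies.
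\end{proof}

\end{document}
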